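\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator{\val}{val}

\begin{document}

\title[The qKZ equation and poles of Macdonald polynomials]
{Special solutions of the quantum Knizhnik-Zamolodchikov equation
and poles of non-symmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a non-symmetric Macdonald polynomial with resonant parameters to generate a qKZ family of type $A_{N-1}$. It rests on an exact formula for the order of the pole of the polynomial. We then determine all levels and, up to order, all weights at which a qKZ family of sign $(-)$ exists. At every level $\ell\ge 1-N/2$ we find all solutions of the qKZ equation in $n>N$ variables whose components have rational ratios.
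\end{abstract}

\maketitle

{\small\noindent{\it 2020 Math. Subj. Class.} 39A13, 33D52, 81R50.}

\section{Introduction}

This paper determines how far one can extend the construction, due to Kasatani and Takeyama \cite{KT}, of special solutions of the quantum Knizhnik-Zamolodchikov (qKZ) equation from non-symmetric Macdonald polynomials.

The qKZ equation \cite{FR} is a system of difference equations with step $p=q^{2(N+\ell)}$, where $\ell$ is the level. The unknown function takes values in $V^{\otimes n}$, where $V$ is the vector representation of $U_q(sl_N)$. Its weight $d=(d_0,\ldots,d_{N-1})$ records how often each basis vector of $V$ occurs. In \cite{KT} the equation is replaced by a stronger system for Laurent polynomials. Its solutions are called qKZ families, and they carry a sign. Families of sign $(+)$ exist for all levels and weights, so the question of existence concerns the sign $(-)$.

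Generalizing \cite{DZ,KP}, Kasatani and Takeyama constructed families of sign $(-)$ at the levels
\begin{equation}\label{eq:levels}
\ell=\frac{k+1}{a}-N,\qquad 1\le k\le\min\{n-1,N\},\quad a\ge1,\quad \gcd(k+1,a)=1 .
\end{equation}
(Their $r$ is $a+1$.) They used the non-symmetric Macdonald polynomials $E_\lambda$ with $\lambda$ admissible. By a theorem of Kasatani \cite{Kas}, these are regular at the resonance $t^{k+1}p^a=1$ and satisfy a non-symmetric form of the wheel condition of \cite{FJMM}.

The correspondence between families and eigenfunctions was later extended to all root systems by Stokman \cite{St}. Less is known about $E_\lambda$ for non-admissible $\lambda$. Colmenarejo and Dunkl \cite{CD} proved regularity for quasistaircases, using a sufficient condition in terms of critical pairs. Carr\'e, Goncalves and Luque \cite{CGL} gave methods for bounding the denominators. Chen, de Gier and Wheeler \cite{CGW} used leading coefficients at poles to solve exchange relations.

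We describe our results. Let $w(\lambda)$ be the largest number of disjoint wheels in the spectral vector of $\lambda$. We prove that the pole of $E_\lambda$ at a resonance has order exactly $\beta(\lambda)-w(\lambda)$, where $\beta(\lambda)$ is an explicit count (Theorem \ref{thm:pole}). From this we obtain a necessary and sufficient condition for the leading coefficient of $E_\lambda$ to generate a qKZ family (Theorem \ref{thm:crit}). For the sign $(-)$, the condition is that each transposition $s_i$ inside a block of $d$ increases $w$ by creating a new wheel. The construction of \cite{KT} belongs to the case $w(\lambda)=0$, and the cases $w(\lambda)>0$ give new families.

Next we prove a converse, valid for all families whether or not they come from a Macdonald polynomial. Let $n>N$. A family of sign $(-)$ exists for some ordering of $d$ if and only if $\ell$ is of the form \eqref{eq:levels} and the $d_i$ can be divided into $k$ groups whose sums differ by at most one (Theorem \ref{thm:class}). If $N\le 2k$, every family comes from an admissible $E_\lambda$ (Theorem \ref{thm:list}). This fails for $N=2k+1$.

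Finally, the passage to the stronger system loses nothing. If $1/(N+\ell)\notin\Z$, every solution of the qKZ equation whose components have rational ratios comes from a qKZ family (Theorem \ref{thm:rat}). Together these results give a complete list of such solutions for $n>N$ and $\ell\ge1-N/2$, and in particular at all non-negative levels.

One question is not settled here. For $N>2k$ we do not determine exactly which exponents and which orderings of $d$ occur. Theorem \ref{thm:crit} gives a sufficient condition, and Proposition \ref{prop:heads} gives a necessary condition and a bound on the dimension. An example shows that Macdonald polynomials alone cannot close the gap.

The main tool is Cherednik's duality. Its use to count zeros and poles, and the ideals defined by several wheels, are taken from \cite{Kas}. These ideals form a composition series of the polynomial representation \cite{En,ES}. That theorem guided our argument, but we do not use it.

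The paper is organized as follows. Section \ref{sec:qKZ} recalls the qKZ equation. Section \ref{sec:family} recalls qKZ families and proves Theorem \ref{thm:rat}. In Section \ref{sec:constr} we compute the order of the pole and construct the solutions. Section \ref{sec:class} contains the classification and the examples.

\section{The quantum Knizhnik-Zamolodchikov equation}\label{sec:qKZ}

Let $n\ge N\ge2$, $0<q<1$ and $p=q^{2(N+\ell)}$, where $\ell\ne-N$ is real. Let $v_0,\ldots,v_{N-1}$ be a basis of $V$. The operator $\check R(z)$ on $V^{\otimes2}$ fixes each $v_i\otimes v_i$, and for $i\ne j$
\[
\check R(z)\,v_i\otimes v_j=\frac{q(1-z)}{1-q^2z}\,v_j\otimes v_i
+\frac{(1-q^2)z^{\theta(i<j)}}{1-q^2z}\,v_i\otimes v_j .
\]
Here $\theta(i<j)$ is $1$ if $i<j$ and $0$ otherwise. We have $\check R(1)=1$ and $\check R(z)\check R(z^{-1})=1$.

Put $\bar R=P\check R$, where $P$ is the flip, and fix a diagonal matrix $\kappa$ of determinant one. With subscripts indicating tensor factors, set
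\begin{align*}
A_u(z)={}&\bar R_{u,u-1}(pz_u/z_{u-1})\cdots\bar R_{u,1}(pz_u/z_1)\,\kappa_u\\
&\times\bar R_{n,u}(z_n/z_u)^{-1}\cdots\bar R_{u+1,u}(z_{u+1}/z_u)^{-1}.
\end{align*}
The qKZ equation of level $\ell$ is
\begin{equation}\label{eq:qKZ}
G(z_1,\ldots,pz_u,\ldots,z_n)=\varrho_u(z)A_u(z)G(z)\qquad(1\le u\le n).
\end{equation}
The scalar functions $\varrho_u$ come from the normalization of the $R$-matrix \cite[Section 2]{KT}. Their form will not matter.

Fix positive integers $d_0,\ldots,d_{N-1}$ with sum $n$, and put $\delta=(0^{d_0},\ldots,(N-1)^{d_{N-1}})$. We say that $G$ has \emph{weight} $d$ if it is a combination of the vectors $v_\epsilon=v_{\epsilon_1}\otimes\cdots\otimes v_{\epsilon_n}$ with $\epsilon$ a rearrangement of $\delta$. The intervals of $\{1,\ldots,n\}$ on which $\delta$ takes a given value are the \emph{blocks}. The first element of a block is its \emph{head}. We put $\Delta=\{i\mid\delta_i=\delta_{i+1}\}$.

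\section{qKZ family}\label{sec:family}

\subsection{Affine Hecke algebra}
Let $P_n=\C[z_1^{\pm1},\ldots,z_n^{\pm1}]$, and let $\tau_i$ exchange $z_i$ and $z_{i+1}$. The Demazure-Lusztig operator $T_i$ is determined by
\begin{equation}\label{eq:T}
(t^{1/2}z_i-t^{-1/2}z_{i+1})\,\tau_i=(z_i-z_{i+1})\,T_i+(t^{1/2}-t^{-1/2})z_{i+1}.
\end{equation}
Put $(\omega f)(z)=f(pz_n,z_1,\ldots,z_{n-1})$ and
\[
Y_u=T_u\cdots T_{n-1}\,\omega\, T_1^{-1}\cdots T_{u-1}^{-1}.
\]
These operators represent the affine Hecke algebra. In particular the $Y_u$ commute, $T_i-T_i^{-1}=t^{1/2}-t^{-1/2}$, $T_iY_{i+1}T_i=Y_i$, and $T_i$ commutes with $Y_u$ for $u\ne i,i+1$. We always assume that $t$ and $p$ are not roots of unity. By \eqref{eq:T},
\begin{equation}\label{eq:van}
T_if=-t^{-1/2}f\quad\Longrightarrow\quad f=0\ \text{ on }\ z_{i+1}=tz_i .
\end{equation}

\subsection{qKZ family and the eigenvalue problem}

\begin{defn}[\cite{KT}]
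A qKZ family of sign $(\pm)$, weight $d$ and exponents $c_0,\ldots,c_{N-1}$ consists of elements $f_\epsilon\in P_n$, indexed by the rearrangements of $\delta$, such that
\begin{gather*}
T_if_\epsilon=\pm t^{\pm1/2}f_\epsilon\quad(\epsilon_i=\epsilon_{i+1}),\qquad
T_if_\epsilon=f_{s_i\epsilon}\quad(\epsilon_i>\epsilon_{i+1}),\\
\omega f_{\epsilon_n,\epsilon_1,\ldots,\epsilon_{n-1}}=c_{\epsilon_n}f_\epsilon .
\end{gather*}
\end{defn}

We speak of a family of level $\ell$ when $\pm t^{\pm1/2}=q$. We use the following result \cite[Sections 3.2 and 3.3]{KT}.

\begin{thm}[Kasatani-Takeyama]\label{thm:KT}
The map $\{f_\epsilon\}\mapsto E=f_\delta$ identifies qKZ families with solutions of
\begin{equation}\label{eq:eigen}
Y_uE=\chi_uE\quad(1\le u\le n),\qquad T_iE=\pm t^{\pm1/2}E\quad(i\in\Delta).
\end{equation}
The exponents are $c_i=\chi_{d_0+\cdots+d_i}(\pm t^{\pm1/2})^{d_i-1}$. For a non-zero family of level $\ell$, the product of $F=\sum f_\epsilon v_\epsilon$ and an explicit scalar function solves \eqref{eq:qKZ}, with $\kappa$ proportional to $\mathrm{diag}(c_0,\ldots,c_{N-1})$.
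\end{thm}

If $E\neq0$, then $\chi_i=t^{\pm1}\chi_{i+1}$ for $i\in\Delta$. The constant $E=1$ always solves the problem of sign $(+)$.

\subsection{Equivalence to the qKZ equation}

\begin{thm}\label{thm:rat}
Suppose that $1/(N+\ell)\notin\Z$. Let $G\ne0$ be a meromorphic solution of \eqref{eq:qKZ} of weight $d$ whose components have rational ratios. Then $G$ is a scalar function times $\sum f_\epsilon v_\epsilon$, where $\{f_\epsilon\}$ is a qKZ family of level $\ell$ and of sign $(+)$ or $(-)$.
\end{thm}

\begin{proof}
Write $\check R_i=\check R_{i,i+1}(z_i/z_{i+1})$. Following Cherednik \cite{C1}, define operators on rational $V^{\otimes n}$-valued functions by
\[
\mathsf s_iF=\tau_i(\check R_iF),\qquad
\mathsf wF=\kappa_n^{-1}P_{n-1,n}\cdots P_{1,2}\,\omega F .
\]
Then $\mathsf s_i^2=1$ and $\mathsf w\mathsf s_{i+1}=\mathsf s_i\mathsf w$. The operator $\mathsf t_u=\mathsf s_u\cdots\mathsf s_{n-1}\mathsf w\,\mathsf s_1\cdots\mathsf s_{u-1}$ sends $F$ to $A_u^{-1}F(\ldots,pz_u,\ldots)$.

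Write $G$ as a scalar function times a vector $F$ whose components lie in $P_n$ and have no common factor. Let $L$ be the line spanned by $F$ over $\C(z_1,\ldots,z_n)$. By \eqref{eq:qKZ}, $L$ is invariant under all $\mathsf t_u$.

We first show that $\mathsf s_iL=L$. The line $L'=\mathsf s_iL$ is invariant under $\mathsf t_i$, because $\mathsf t_i\mathsf s_i=\mathsf s_i\mathsf t_{i+1}$. Let $F'$ be a generator of $L'$ with coprime components, and put $H_b=\{z_i=p^bz_{i+1}\}$. Neither $F$ nor $F'$ vanishes at a generic point of $H_b$. Since $\check R(1)=1$, we have $F\wedge F'=0$ on $H_0$. Since $q^2\notin p^{\Z}$, the matrix $A_i$ is regular and invertible at a generic point of each $H_b$. So if $F\wedge F'$ vanishes on $H_b$, it vanishes on $H_{b+1}$. Hence it vanishes on infinitely many hypersurfaces, and $L'=L$. It follows also that $\mathsf wL=L$.

Put $z=z_i/z_{i+1}$. By Gauss's lemma,
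\begin{equation}\label{eq:exch}
(1-q^2z)\check R_iF=g_i\,\tau_iF,\qquad g_i\in P_n .
\end{equation}
Applying this twice gives $g_i\,\tau_i(g_i)=(1-q^2z)(1-q^2/z)$. Therefore $g_i$ is $\pm z^{b_i}$ times $1-q^2z$ or $z-q^2$, for some $b_i\in\Z$. Setting $z=1$ shows that the sign is $+$. After multiplying $F$ by a monomial we may assume that all $b_i=0$.

Comparing degrees in $z_i$ and in $z_{i+1}$ in \eqref{eq:exch}, we see that $F$ has the same highest degree in every variable. Now $\mathsf wF=\eta F$ for a unit $\eta$ of $P_n$, and these degrees force $\eta$ to be constant. This is the third condition of a qKZ family.

Finally, $g_i=1-q^2z$ holds if and only if $\mathsf s_iF=F$. By $\mathsf w\mathsf s_{i+1}=\mathsf s_i\mathsf w$, this holds for all $i$ or for none. For $\pm t^{\pm1/2}=q$, formula \eqref{eq:T} reads
\[
g^\pm\tau_i=q(1-z)T_i+1-q^2,\qquad g^+=1-q^2z,\quad g^-=z-q^2 .
\]
So the components of \eqref{eq:exch} with $g_i=g^\pm$ give the first two conditions of a qKZ family of sign $(\pm)$.
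\end{proof}

\section{Construction of special solutions}\label{sec:constr}

We call $(t,p)$ \emph{resonant of type $(e,a)$} if $e,a\ge1$ and
\[
t^cp^b=1\iff(c,b)\in\Z\,(e,a).
\]
For families of level $\ell$ and sign $(\mp)$, this means that $N+\ell=\pm e/a$ in lowest terms. In this section and in Section \ref{subsec:lead}, $(t,p)$ is any resonant pair of complex numbers that are not roots of unity. We put
\[
k=e-1,\qquad m=\lfloor n/e\rfloor .
\]

\subsection{Non-symmetric Macdonald polynomials}

We replace $p$ by an indeterminate $x$, so that the operators act on $\C(x)\otimes P_n$. Let $\OO\subset\C(x)$ be the local ring at $x=p$, and put $\hbar=x-p$ and $P_n^\OO=\OO\otimes P_n$. We write $\val$ for the order of vanishing at $x=p$. For a Laurent polynomial it is the minimum over the coefficients.

For $\lambda\in\Z^n$ put $y_u=\lambda_u-u/n$, and list these numbers as $y_{[1]}>\cdots>y_{[n]}$. The \emph{rank} $r_u$ of $u$ is defined by $y_u=y_{[r_u]}$. Set
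\[
\zeta_\lambda=\bigl(t^{\,r_u-(n+1)/2}\,x^{-\lambda_u}\bigr)_{1\le u\le n},
\qquad \bar\zeta_\lambda=\zeta_\lambda|_{x=p}.
\]
We call $\lambda$ \emph{admissible} if $y_{[r]}-y_{[r+k]}>a$ for $1\le r\le n-k$. This agrees with the definition in \cite{KT}.

Let $\lambda^+$ be the decreasing rearrangement of $\lambda$. Write $\lambda\succ\mu$ if $\lambda^+>\mu^+$, or if $\lambda^+=\mu^+$ and $\lambda>\mu$, where $>$ is the dominance order. The $Y_u$ are triangular on monomials for $\succ$. The non-symmetric Macdonald polynomial $E_\lambda=z^\lambda+(\text{lower terms})$ is their joint eigenfunction with eigenvalues $(\zeta_\lambda)_u^{-1}$. By triangularity, $E_\lambda\in P_n^\OO$ if $\bar\zeta_\mu\neq\bar\zeta_\lambda$ for all $\mu\ne\lambda$.

We need three formulas of Cherednik \cite{C2}. In the present conventions they are given by the duality relation and the recursions in \cite[Section 2]{Kas}. Put $\EE_\lambda=E_\lambda/E_\lambda(\zeta_0)$ and $X=(\zeta_\lambda)_i/(\zeta_\lambda)_{i+1}$. Then
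\begin{gather}
\EE_\lambda(\zeta_\mu)=\EE_\mu(\zeta_\lambda),\label{eq:dual}\\
E_\lambda(\zeta_0)=t^{*}\prod_{r<r'}\ \prod_{0<b<y_{[r]}-y_{[r']}}
\frac{1-t^{r'-r+1}x^b}{1-t^{r'-r}x^b},\label{eq:eval}\\
\Bigl(T_i+\frac{t^{1/2}-t^{-1/2}}{X-1}\Bigr)\EE_\lambda
=t^{-1/2}\,\frac{tX-1}{X-1}\,\EE_{s_i\lambda}.\label{eq:int}
\end{gather}
Here $b$ runs over integers and $t^*$ is a power of $t^{1/2}$.

Define
\begin{align*}
\beta(\lambda)={}&\#\{(r,s)\mid s\ge1,\ y_{[r]}-y_{[r+se-1]}<sa\}\\
&-\#\{(r,s)\mid s\ge1,\ y_{[r]}-y_{[r+se]}<sa\},
\end{align*}
where all ranks lie between $1$ and $n$. For each $s\le m$ there are $n-se+1$ possible values of $r$ in the first set and $n-se$ in the second. Those which fail the inequality correspond to the simple zeros of the numerator and of the denominator of \eqref{eq:eval}, respectively. Hence
\begin{equation}\label{eq:valeval}
\val E_\lambda(\zeta_0)=m-\beta(\lambda).
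\end{equation}

We also use Cherednik's pairing $\langle f,g\rangle=\bigl(g(Y^{-1})f\bigr)(\zeta_0)$. It takes values in $\OO$ on $P_n^\OO$. It is symmetric by \eqref{eq:dual}, and
\begin{equation}\label{eq:pair}
\langle f,E_\lambda\rangle=f(\zeta_\lambda)\,E_\lambda(\zeta_0).
\end{equation}

\subsection{Wheels}

For $z\in(\C^*)^n$ write $u\to v$ if $z_v=tp^bz_u$ for an integer $b$ with $b+(v-u)/n>0$. Equivalently, $b>0$, or $b=0$ and $u<v$. A \emph{wheel} of $z$ is a cycle $v_1\to\cdots\to v_e\to v_1$. Its exponents $b_1,\ldots,b_e$ have sum $a$, and its $e$ coordinates are distinct. Let $w(z)$ be the largest number of disjoint wheels of $z$, and put $w(\lambda)=w(\bar\zeta_\lambda)$.

If $y_{[r]}-y_{[r+k]}<a$, the indices of ranks $r,\ldots,r+k$ form a wheel of $\bar\zeta_\lambda$. Thus $w(0)=m$, and $w(\lambda)\ge1$ whenever $\lambda$ is not admissible.

The map $z\mapsto(pz_n,z_1,\ldots,z_{n-1})$ relabels the arrows, so it preserves $w$. The map $\tau_i$ destroys no arrow, except the arrow $i\to i+1$ when $z_{i+1}=tz_i$. Therefore
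\begin{equation}\label{eq:swap}
\begin{cases}
w(\tau_iz)\ge w(z)&\text{if }z_{i+1}\neq tz_i,\\
w(z)-1\le w(\tau_iz)\le w(z)&\text{if }z_{i+1}=tz_i.
\end{cases}
\end{equation}

The points having $j$ prescribed disjoint wheels, with prescribed exponents, form a coset of a subtorus. We call it a \emph{stratum} with $j$ wheels. Its \emph{clusters} are the wheels and the remaining single indices, and each cluster carries one free coordinate. The set $\{w\ge j\}$ is a finite union of strata. Let $I_n^j\subset P_n$ be its ideal, which is homogeneous.

We introduce one more ideal. Regard $f\in P_n^\OO$ as a function of the $n+1$ variables $(z,x)$, and put
\[
\JJ=\{f\in P_n^\OO\mid f\text{ vanishes to order}\ge w(z)\text{ at }(z,p)\text{ for every }z\}.
\]

\begin{lem}\label{lem:stable}
The ideals $I_n^j$ and $\JJ$ are stable under $T_i^{\pm1}$ and $\omega^{\pm1}$.
\end{lem}

\begin{proof}
For $\omega^{\pm1}$ this follows from the invariance of $w$. Vanishing to a given order is a closed condition, so we may test $T_if$ at a generic point $z$ of a stratum. There $z_i\ne z_{i+1}$. By \eqref{eq:T}, $T_if$ is a combination of $f$ and $(tz_i-z_{i+1})\tau_if$ with coefficients regular at $z$. By \eqref{eq:swap}, the point $\tau_iz$ can have one wheel fewer than $z$ only if $tz_i-z_{i+1}$ vanishes at $z$. This proves both assertions.
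\end{proof}

Let $W$ be a stratum with $j$ wheels, each written as $v_1\to\cdots\to v_e\to v_1$. We call $\nu\in\Z^n$ \emph{spread for $W$} if $\nu_{v_s}-\nu_{v_{s+1}}=b_s$ for $1\le s<e$ on each wheel, and entries in different clusters differ by more than $2na$.

\begin{lem}\label{lem:spread}
If $\nu$ is spread for $W$, then $E_\nu\in P_n^\OO$ and $j\le\beta(\nu)\le m$. The point $\zeta_\nu$ satisfies $z_{v_{s+1}}=tx^{b_s}z_{v_s}$ for $1\le s<e$ on each wheel. The points $\bar\zeta_\nu$ are Zariski dense in $W$.
\end{lem}

\begin{proof}
The indices $v_1,\ldots,v_e$ have consecutive increasing ranks, and $y_{v_1}-y_{v_e}<a$. This gives the equations for $\zeta_\nu$. Only pairs of ranks within one cluster contribute to $\beta(\nu)$. So $\beta(\nu)=j$ if $e\ge2$, and $\beta(\nu)=n=m$ if $e=1$. Density holds because the clusters can be shifted independently and $p$ is not a root of unity.

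Suppose $\bar\zeta_\mu=\bar\zeta_\nu$. Then $(r_u(\mu)-r_u(\nu),\,\nu_u-\mu_u)\in\Z(e,a)$ for all $u$, so $|\mu_u-\nu_u|<na$. Each cluster therefore occupies the same set of ranks in $\mu$ as in $\nu$. A cluster has at most $e$ elements, so the ranks coincide and $\mu=\nu$. Hence $E_\nu\in P_n^\OO$.
\end{proof}

\begin{lem}\label{lem:rad}
At $x=p$, the radical of the pairing on $P_n$ is $I_n^m$.
\end{lem}

\begin{proof}
The ideal $I_n^m$ is stable under the $Y_u^{\pm1}$ and vanishes at $\zeta_0$, so it lies in the radical. Conversely, let $\nu$ be spread for a stratum with $m$ wheels. Then $E_\nu(\zeta_0)$ is a unit by \eqref{eq:valeval}. By \eqref{eq:pair} the radical vanishes at $\bar\zeta_\nu$, and these points are dense in the stratum.
\end{proof}

\subsection{The order of the pole}

\begin{lem}\label{lem:J}
An element $f\in P_n^\OO$ lies in $\JJ$ if and only if $\langle f,P_n^\OO\rangle\subset\hbar^m\OO$.
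\end{lem}

\begin{proof}
If $f\in\JJ$ and $g\in P_n^\OO$, then $g(Y^{-1})f\in\JJ$ by Lemma \ref{lem:stable}. Since $w(\zeta_0)=m$, we get $\val\langle f,g\rangle\ge m$.

Conversely, suppose $\langle f,P_n^\OO\rangle\subset\hbar^m\OO$, and let $z^\circ$ have $j$ disjoint wheels. To each wheel attach the $k$ functions
\[
z_{v_{s+1}}/(tx^{b_s}z_{v_s})-1\qquad(1\le s\le k).
\]
Together with $\hbar$ and one coordinate for each cluster, they form a system of local coordinates at $(z^\circ,p)$.

Let $B$ be a subset of the $j$ wheels and $W_B$ the corresponding stratum. Let $\widetilde W_B$ be the variety in $(z,x)$-space where the functions attached to the wheels of $B$ vanish. If $\nu$ is spread for $W_B$, the curve $x\mapsto(\zeta_\nu,x)$ lies in $\widetilde W_B$. By \eqref{eq:valeval} and \eqref{eq:pair},
\[
\val f(\zeta_\nu)\ge m-(m-\beta(\nu))\ge|B| .
\]
The points $\bar\zeta_\nu$ are dense in $W_B$. Hence the restriction of $f$ to $\widetilde W_B$ is divisible by $\hbar^{|B|}$.

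Now take a monomial in the Taylor expansion of $f$ at $(z^\circ,p)$, and let $B$ be the set of wheels none of whose functions occur in it. The monomial is divisible by $\hbar^{|B|}$, and it has degree at least $j-|B|$ in the other coordinates. So its total degree is at least $j$.
\end{proof}

\begin{thm}\label{thm:pole}
For every $\lambda\in\Z^n$ we have $\val\EE_\lambda=w(\lambda)-m$. The pole of $E_\lambda$ at $x=p$ has order exactly $\beta(\lambda)-w(\lambda)$. In particular, $E_\lambda$ is regular if and only if $\beta(\lambda)=w(\lambda)$.
\end{thm}

\begin{proof}
We claim that every non-zero $g\in\C(x)\otimes P_n$ satisfies
\begin{equation}\label{eq:min}
m+\val g=\min_{f\in\JJ}\ \val\langle f,g\rangle .
\end{equation}
We may assume $\val g=0$. The minimum is then at least $m$ by Lemma \ref{lem:J}. By Lemma \ref{lem:spread}, applied to the stratum without wheels, there is a spread $\nu$ with $\val g(\zeta_\nu)=0$. Put $f=\hbar^{\beta(\nu)}E_\nu$. By \eqref{eq:valeval} and \eqref{eq:pair}, $\val\langle f,h\rangle=m+\val h(\zeta_\nu)$ for all $h$. Thus $f\in\JJ$ and $\val\langle f,g\rangle=m$, which proves \eqref{eq:min}.

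Take $g=\EE_\lambda$, so that $\langle f,g\rangle=f(\zeta_\lambda)$, and put $j=w(\lambda)$. By the definition of $\JJ$, we have $\val f(\zeta_\lambda)\ge j$ for all $f\in\JJ$. Choose $h\in I_n^{j+1}$ with $h(\bar\zeta_\lambda)\ne0$. Then $f=\hbar^jh^m$ lies in $\JJ$ and gives equality. So $\val\EE_\lambda=j-m$, and \eqref{eq:valeval} gives $\val E_\lambda=j-\beta(\lambda)$.
\end{proof}

\subsection{Specialized case}

The leading coefficient
\[
\bar E_\lambda=\bigl(\hbar^{\beta(\lambda)-w(\lambda)}E_\lambda\bigr)\big|_{x=p}
\]
is a non-zero joint eigenfunction of the $Y_u$. When $E_\lambda$ is regular, it is the usual specialization.

\begin{thm}\label{thm:crit}
Let $\lambda\in\Z^n$ and $\xi=\bar\zeta_\lambda$.
\begin{enumerate}
\item $\bar E_\lambda$ generates a qKZ family of sign $(-)$ and weight $d$ if and only if, for every $i\in\Delta$,
\[
\xi_i=t\xi_{i+1}\quad\text{and}\quad w(\tau_i\xi)>w(\xi).
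\]
\item $\bar E_\lambda$ generates a qKZ family of sign $(+)$ and weight $d$ if and only if, for every $i\in\Delta$, we have $\xi_{i+1}=t\xi_i$ and either $\lambda_i=\lambda_{i+1}$ or $w(\tau_i\xi)=w(\xi)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:KT} we must decide when $T_i\bar E_\lambda=\pm t^{\pm1/2}\bar E_\lambda$. The condition on $\xi_i/\xi_{i+1}$ is necessary, so assume it. Multiply \eqref{eq:int} by $\hbar^{m-w(\lambda)}$ and set $x=p$. By Theorem \ref{thm:pole}, the left side becomes a non-zero multiple of $(T_i\mp t^{\pm1/2})\bar E_\lambda$. Before specialization, the right side has valuation
\[
\val(tX-1)+w(s_i\lambda)-w(\lambda).
\]
The eigenvalue equation holds exactly when this is positive. Note that $\bar\zeta_{s_i\lambda}=\tau_i\xi$ if $\lambda_i\ne\lambda_{i+1}$.

In case (1) we have $X|_{x=p}=t$. So $\lambda_i\ne\lambda_{i+1}$ and $tX-1$ is a unit. In case (2) we have $X|_{x=p}=t^{-1}$. Then $tX-1$ is identically zero if $\lambda_i=\lambda_{i+1}$, and has a simple zero otherwise. We conclude by \eqref{eq:swap}.
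\end{proof}

The next corollary recovers the admissible case used in \cite{KT}.

\begin{cor}\label{cor:adm}
Let $k\ge1$, let $\lambda$ be admissible, and put $\xi=\bar\zeta_\lambda$. Then $w(\lambda)=0$ and $E_\lambda$ is regular. We have $\xi_i=t\xi_{i+1}$ if and only if
\begin{equation}\label{eq:tight}
r_{i+1}-r_i=k,\qquad\lambda_i-\lambda_{i+1}=a .
\end{equation}
If \eqref{eq:tight} holds for all $i\in\Delta$, then $E_\lambda$ generates a qKZ family of sign $(-)$.
\end{cor}

\begin{proof}
Admissibility gives $y_{[r]}-y_{[r+sk]}>sa$ for $s\ge1$. Hence $\beta(\lambda)=0$. Since $E_\lambda$ is monic, Theorem \ref{thm:pole} gives $w(\lambda)\le\beta(\lambda)$, and the first assertion follows.

The equation $\xi_i=t\xi_{i+1}$ means that $r_{i+1}-r_i=se-1$ and $\lambda_i-\lambda_{i+1}=sa$ for some $s\in\Z$. Then $y_i-y_{i+1}=sa+1/n$. If $s\le0$, then $r_i-r_{i+1}>|s|k$, so $y_{i+1}-y_i>|s|a$, which is false. If $s\ge2$, then $se-1>sk$, and since all $y_u$ lie in $\frac1n\Z$ we get $y_i-y_{i+1}\ge sa+2/n$, which is also false. So $s=1$.

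Under \eqref{eq:tight}, $s_i\lambda$ is not admissible, so $w(s_i\lambda)\ge1$. Now apply Theorem \ref{thm:crit}.
\end{proof}

\section{Classification of special solutions}\label{sec:class}

\subsection{Leading coefficients}\label{subsec:lead}

From now on $x=p$. Let $E\ne0$ solve \eqref{eq:eigen} with the sign $(-)$, and let $\{f_\epsilon\}$ be its family. The span $M$ of the $f_\epsilon$ is stable under $T_i^{\pm1}$ and $\omega^{\pm1}$. The $f_\epsilon$ are homogeneous, being eigenfunctions of $\omega^n$. Put $\xi=(\chi_1^{-1},\ldots,\chi_n^{-1})$, so that $\xi_i=t\xi_{i+1}$ for $i\in\Delta$.

For $C\subset\{1,\ldots,n\}$ with complement $S$, write $\xi_C,\xi_S,\delta_C,\delta_S$ for the corresponding subsequences. Let $\epsilon(C)$ be the concatenation of $\delta_C$ and $\delta_S$.

Write $n=n'+n''$. One prime refers to objects attached to the first $n'$ variables, and two primes to the remaining variables. The following lemma combines the usual asymptotic analysis of the qKZ equation with the idea of the geometric lemma of \cite{BZ}.

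\begin{lem}\label{lem:split}
Let $m'=\lfloor n'/e\rfloor$ and $I'=I_{n'}^{m'}$. Suppose that $M\not\subset I'\otimes P_{n''}$. Then there is a set $C$ of $n'$ heads with $w(\xi_C)=m'$ and with the following property. For some component $h$ of $f_{\epsilon(C)}$, homogeneous in $z'$, the polynomial $h(\zeta_0',z'')$ is a non-zero joint eigenfunction of the $Y''_u$ with eigenvalues $t^{n'/2}\chi_S$.
\end{lem}

\begin{proof}
The case $n'=0$ is trivial. Grade $Q=P_{n'}/I'$ by degree, and let $D$ be the highest degree occurring in the image of $M$ in $Q\otimes P_{n''}$. Let $\phi:M\to Q_D\otimes P_{n''}$ be the projection. It commutes with $T_i$ for $i\ne n'$. We claim that
\begin{equation}\label{eq:phi}
\phi Y_u=t^{n''/2}Y'_u\phi\quad(u\le n'),\qquad
\phi Y_{n'+u}=t^{-n'/2}Y''_u\phi\quad(1\le u\le n'').
\end{equation}

We have $\omega'=\tau_{n'}\cdots\tau_{n-1}\omega$. For $f\in M$, repeated use of \eqref{eq:T} gives
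\[
\prod_{u>n'}(t^{1/2}z_{n'}-t^{-1/2}z_u)\cdot\omega'f
=z_{n'}^{n''}\,T_{n'}\cdots T_{n-1}\omega f+\cdots .
\]
The omitted terms are elements of $M$ multiplied by polynomials of degree less than $n''$ in $z'$. Take the component of degree $D+n''$ modulo $I'$. Since $z_{n'}$ is invertible, we get $\phi\,T_{n'}\cdots T_{n-1}\omega=t^{n''/2}\omega'\phi$. This proves the first formula.

Likewise, if $n''>0$, then $(\omega'')^{-1}=\tau_{n'}\cdots\tau_1\omega^{-1}$ and
\[
\prod_{u\le n'}(t^{1/2}z_u-t^{-1/2}z_{n'+1})\cdot(\omega'')^{-1}f
=z_1\cdots z_{n'}\,T_{n'}\cdots T_1\omega^{-1}f+\cdots ,
\]
where the omitted coefficients have degree less than $n'$ in $z'$. So $\phi\,T_{n'}\cdots T_1\omega^{-1}=t^{n'/2}(\omega'')^{-1}\phi$, which proves the second formula.

Let $\sigma_\epsilon$ be the shortest permutation with $\delta_{\sigma_\epsilon(u)}=\epsilon_u$ for all $u$. Then $Y_uf_\epsilon-\chi_{\sigma_\epsilon(u)}f_\epsilon$ is a combination of members of the family whose indices have fewer inversions than $\epsilon$. This follows by induction, because $f_\epsilon=T_i^{-1}f_{s_i\epsilon}$ for $\epsilon_i>\epsilon_{i+1}$, and $Y_uT_i^{-1}-T_i^{-1}Y_{s_i(u)}$ is a scalar multiple of $Y_{i+1}$.

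Choose $\epsilon$ with the fewest inversions such that $\Phi=\phi(f_\epsilon)\ne0$. Since $\phi$ commutes with $T_i$ for $i\ne n'$, we have $\epsilon_i\le\epsilon_{i+1}$ for these $i$. So $\epsilon=\epsilon(C)$, where $C=\sigma_\epsilon\{1,\ldots,n'\}$ is a union of initial segments of blocks. By \eqref{eq:phi}, $\Phi$ is a joint eigenvector of the $Y'_u$ and the $Y''_u$, with eigenvalues $t^{-n''/2}\chi_C$ and $t^{n'/2}\chi_S$.

Pair the first factor of $\Phi$ with $g\in P_{n'}$. This gives
\[
\langle\Phi,g\rangle=g(t^{n''/2}\xi_C)\,\Phi(\zeta_0',z'').
\]
By Lemma \ref{lem:rad} the pairing is non-degenerate on $Q$, so $\Phi(\zeta_0',z'')\ne0$. For $g\in I'$ the left side vanishes, so $g(t^{n''/2}\xi_C)=0$. This means $w(\xi_C)=m'$.

Finally, $\zeta_0'$ satisfies $z_{i+1}=tz_i$ for all $i<n'$. If $\epsilon_i=\epsilon_{i+1}$ for such an $i$, then \eqref{eq:van} would give $\Phi(\zeta_0',z'')=0$. So $C$ contains at most one element of each block, namely its head.
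\end{proof}

The first assertion of the next lemma is a form of the basis theorem of \cite{Kas}. We include a proof for our numerical parameters.

\begin{lem}\label{lem:adm}
If $z^\lambda$ is a $\succ$-maximal monomial of some $g\in I_n^1$, then $\lambda$ is admissible. An admissible $\lambda$ is determined by $\bar\zeta_\lambda$.
\end{lem}

\begin{proof}
Let first $n=e$. Then $\bar\zeta_\nu$ determines the ranks, so the $\bar\zeta_\nu$ are distinct and all $E_\nu$ are regular. The stable subspace $I_e^1$ is therefore spanned by some of the $E_\nu$. These vanish at $\zeta_0$, so they are admissible by \eqref{eq:valeval}. A maximal monomial of $g$ is the leading monomial of one of them.

For general $n$, suppose $y_{[r]}-y_{[r+k]}<a$, and let $A$ be the set of indices of ranks $r,\ldots,r+k$. The coefficient of $\prod_{u\notin A}z_u^{\lambda_u}$ in $g$ lies in $I_e^1$. If $\nu\succ\lambda_A$, then replacing $\lambda_A$ by $\nu$ in $\lambda$ gives an element $\succ\lambda$. So the non-admissible $\lambda_A$ gives a maximal monomial of this coefficient, a contradiction.

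For the last assertion, note that $\bar\zeta_\lambda$ determines $r_u$ modulo $e$ and the numbers $y_u+ar_u/e$. For admissible $\lambda$, the number $y_{[r]}+ar/e$ strictly decreases when $r$ increases by $e$. So the ranks are determined, and hence $\lambda$ is.
\end{proof}

Let $\mathcal C$ be the collection of sets $C$ of heads such that
\begin{itemize}
\item $C$ is a disjoint union of wheels of $\xi$, possibly empty, and
\item $t^{-|C|/2}\xi_S=\bar\zeta_\lambda$ for an admissible $\lambda\in\Z^{n-|C|}$, where $S$ is the complement of $C$.
\end{itemize}
For $C\in\mathcal C$, take $n'=|C|$ and let $\Lambda_C(E)$ be the coefficient of $(z'')^\lambda$ in $f_{\epsilon(C)}(\zeta_0',z'')$. This is a linear functional on the solutions with eigenvalues $\chi$.

\begin{prop}\label{prop:heads}
For every $E\ne0$ there is $C\in\mathcal C$ with
\[
\Lambda_C(E)\neq0\quad\text{and}\quad N\ge\min\{n,|C|+k\}.
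\]
In particular, the space of qKZ families of sign $(-)$ with given weight and exponents has dimension at most $|\mathcal C|\le2^N$.
\end{prop}

\begin{proof}
Let $j$ be maximal with $M\not\subset I_n^j$. Then $M$ does not vanish at a generic point $z$ of some stratum with $j$ wheels. By \eqref{eq:T}, $M$ does not vanish at $\tau_iz$ either, provided $z_i/z_{i+1}\ne t^{\pm1}$. So we can move the coordinates outside the wheels to the right, and assume that the wheels occupy the first $je$ positions. Lemma \ref{lem:split} therefore applies to every $n'\le n$ with $\lfloor n'/e\rfloor=j$.

Taking $n'=\min\{n,je+k\}$ gives $n'$ distinct heads, so $N\ge n'$.

Now take $n'=je$. We obtain a set $C$ of heads which is a union of $j$ wheels, and an eigenfunction $g=h(\zeta_0',z'')\neq0$. Every scalar multiple of $\zeta_0'$ has $j$ disjoint wheels, and $M\subset I_n^{j+1}$. Hence $g\in I_{n''}^1$. Let $(z'')^\lambda$ be a maximal monomial of $g$. It is admissible by Lemma \ref{lem:adm}, and $\bar\zeta_\lambda=t^{-n'/2}\xi_S$ by triangularity. So $C\in\mathcal C$. Since $f_{\epsilon(C)}$ is homogeneous, only $h$ contributes to $\Lambda_C(E)$, and $\Lambda_C(E)\ne0$.
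\end{proof}

\subsection{Levels and weights}

We return to the parameters of Section \ref{sec:qKZ}. We assume $n>N$, since for $n=N$ the set $\Delta$ is empty and families of both signs exist at every level.

\begin{thm}\label{thm:class}
Let $n>N$. The following are equivalent.
\begin{enumerate}
\item For some ordering of $d$, there is a non-zero qKZ family of sign $(-)$, level $\ell$ and weight $d$.
\item $N+\ell=(k+1)/a$ in lowest terms with $k,a\ge1$, and $d_0,\ldots,d_{N-1}$ can be divided into $k$ groups whose sums differ by at most one.
\end{enumerate}
In particular, the levels \eqref{eq:levels} are the only ones at which such families exist.
\end{thm}

\begin{proof}
For $k\ge1$ and $1\le\gamma\le k$, let $\pi_\gamma(n)$ be the number of integers in $[1,n]$ congruent to $\gamma$ modulo $k$. The condition on $d$ in (2) says that the group sums are $\pi_1(n),\ldots,\pi_k(n)$. Since some $d_i\geq2$, no group is empty, and so $k\le N$. This gives the last assertion.

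The implication from (2) to (1) is the construction of \cite{KT}. Order the blocks group by group, and let $\lambda$ be the concatenation of the sequences
\begin{equation}\label{eq:chains}
(0,-a,-2a,\ldots,-(\pi_\gamma(n)-1)a),\qquad\gamma=1,\ldots,k .
\end{equation}
The $\gamma$-th sequence has ranks $\gamma,\gamma+k,\ldots$. So $\lambda$ is admissible and satisfies \eqref{eq:tight} for $i\in\Delta$, and Corollary \ref{cor:adm} applies.

Now assume (1). By triangularity, $\xi=\bar\zeta_\mu$ for some $\mu\in\Z^n$. For $i\in\Delta$, the equation $\xi_i=t\xi_{i+1}$ reads $t^cp^b=1$, with $c=r_{i+1}-r_i+1$ and $b=\mu_i-\mu_{i+1}$. Either $c\ge2$ and $b\ge0$, or $c\le0$ and $b<0$. Neither parameter is a root of unity, so $(t,p)$ is resonant, say of type $(k+1,a)$.

Take $C\in\mathcal C$ from Proposition \ref{prop:heads}, consisting of $j$ wheels. Let $\lambda$ be the corresponding admissible element, with its entries and ranks indexed by $S$. The set $S$ is not empty, because $|C|\le N<n$. This forces $k\ge1$.

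By Corollary \ref{cor:adm}, the elements of $S$ in any one block have ranks forming a progression with difference $k$. We assign a block which meets $S$ to the group $\gamma$ if these ranks are congruent to $\gamma$ modulo $k$.

We claim that two blocks whose heads $u\neq v$ lie on the same wheel of $C$ are not assigned to the same group. Otherwise $u+1,v+1\in S$, and we may assume $r_{v+1}-r_{u+1}=sk$ with $s\ge1$. Put $b=\lambda_{u+1}-\lambda_{v+1}$. By admissibility,
\[
\xi_u/\xi_v=\xi_{u+1}/\xi_{v+1}=t^{-sk}p^{-b},\qquad b+(v-u)/n>sa .
\]
Following the wheel from $v$ to $u$ takes $s'\le k$ steps, and gives
\[
\xi_u/\xi_v=t^{s'}p^{b'},\qquad b'+(u-v)/n>0 .
\]
Thus $(sk+s',\,b+b')=c\,(e,a)$ for an integer $c$. The inequality $b+b'>sa$ gives $c>s$. The inequality $sk+s'<(s+1)e$ gives $c\le s$. This contradiction proves the claim.

So each group receives at most $j$ elements of $C$. The total size of the blocks assigned to the group $\gamma$ is at most
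\[
\pi_\gamma(n-je)+j=\pi_\gamma(n-j)\le\pi_\gamma(n).
\]
The unassigned blocks lie in $C$, so they have size one. We use them to fill each group up to the size $\pi_\gamma(n)$. This proves (2).
\end{proof}

For instance, let $N=3$ and $\ell=0$. There is a family of sign $(-)$ for the weight $(3,2,1)$, but there is none for $(2,2,2)$.

\begin{thm}\label{thm:list}
Let $n>N$ and $N+\ell=(k+1)/a$ in lowest terms, with $N\le2k$. The non-zero solutions of \eqref{eq:eigen} of sign $(-)$ are exactly the non-zero multiples of the $E_\lambda$ with $\lambda$ admissible and satisfying \eqref{eq:tight} for all $i\in\Delta$. In particular, a family is determined by its weight and exponents up to a constant.
\end{thm}

\begin{proof}
In Proposition \ref{prop:heads} we have $|C|\le N-k<e$, so $C$ is empty. Thus $\xi=\bar\zeta_\lambda$ with $\lambda$ admissible, and $\Lambda_\emptyset$ is injective on the space of solutions. By Corollary \ref{cor:adm}, $\lambda$ satisfies \eqref{eq:tight} for $i\in\Delta$, and $E_\lambda$ is a solution.
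\end{proof}

\begin{cor}
Let $n>N$ and $\ell\ge1-N/2$. Every solution of the qKZ equation of weight $d$ whose components have rational ratios is, up to a scalar function, generated by a single $E_\lambda$. Either $t^{1/2}=q$ and $\lambda$ is constant on the blocks, or $t^{1/2}=-q^{-1}$ and $\lambda$ is as in Theorem \ref{thm:list}. For $\ell\ge0$, the second case occurs only at the levels $0$ and $1$.
\end{cor}

\begin{proof}
Since $N+\ell\ge2$, Theorem \ref{thm:rat} applies. For the sign $(-)$, Theorem \ref{thm:class} gives $N+\ell=(k+1)/a$ with $k\le N$. Then $k+1\ge N/2+1$, so Theorem \ref{thm:list} applies. If $\ell\ge0$, then $aN\le k+1\le N+1$, so $a=1$ and $\ell\in\{0,1\}$.

For the sign $(+)$ we have $0<t,p<1$. The coordinates of $\bar\zeta_\lambda$ then strictly decrease with the rank. So the spectrum is simple, and $E$ is a multiple of some $E_\lambda$. For $i\in\Delta$ we get $t^{r_{i+1}-r_i-1}p^{\lambda_i-\lambda_{i+1}}=1$. The two exponents are both non-negative or both negative, so $\lambda_i=\lambda_{i+1}$.
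\end{proof}

\subsection{Examples}

The following families of sign $(-)$ lie outside the construction of \cite{KT}.

\medskip\noindent{\it Example 1.}
The bound $N\le2k$ in Theorem \ref{thm:list} is sharp for all $k$ and $a$. Let $N=2k+1<n$, and let $\mu\in\Z^{n-e}$ be given by \eqref{eq:chains} with $n-e$ in place of $n$. Put $\lambda=(\mu,L,\ldots,L)$, with $e$ entries equal to a large integer $L$, and
\[
d=(\pi_1(n-e),\ldots,\pi_k(n-e),1,\ldots,1).
\]
The last $e$ indices form the only wheel, so $w(\lambda)=1$. For $i\in\Delta$, the transposition $s_i$ creates a second wheel disjoint from it. By Theorem \ref{thm:crit}, $\bar E_\lambda$ generates a family. Its eigenvalues are not those of an admissible element.

\medskip
In the next two examples $N=3$ and $\ell=-1$, so that $t^2p=1$. A wheel is then a pair $u<v$ with $z_v=tz_u$.

\medskip\noindent{\it Example 2.}
Let $d=(2,2,1)$ and $\lambda=(3,1,2,0,2)$. The point $\bar\zeta_\lambda$ is proportional to $(t^2,t,t,1,t^2)$. We find $\beta(\lambda)=w(\lambda)=1$ and $w(s_1\lambda)=w(s_3\lambda)=2$. So $E_\lambda$ is regular and generates a family, although \eqref{eq:tight} fails in both blocks of size two.

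\medskip\noindent{\it Example 3.}
Let $d=(1,2,1)$, $\lambda=(0,2,1,1)$ and $\mu=(1,1,0,2)$. Then $\bar\zeta_\lambda=\bar\zeta_\mu=\xi$ is proportional to $(1,t,1,t)$. Both elements have $\beta=w=2$, so $E_\lambda$ and $E_\mu$ are regular, and they are linearly independent. Since $w(\tau_2\xi)=w(\xi)$, no $\bar E_\nu$ with these eigenvalues generates a family of weight $d$.

On the other hand, by \eqref{eq:int} the operator $T_2+t^{-1/2}$ maps $E_\lambda$ and $E_\mu$ into the joint eigenspace attached to $\tau_2\xi$, which is proportional to $(1,1,t,t)$. Apply Proposition \ref{prop:heads} to this eigenspace, with four blocks of size one. The complement of any wheel is again a wheel, so $\mathcal C$ consists of the full set alone. The eigenspace therefore has dimension at most one. Hence a non-zero combination of $E_\lambda$ and $E_\mu$ is killed by $T_2+t^{-1/2}$. It generates a qKZ family of sign $(-)$ that does not come from any single non-symmetric Macdonald polynomial.

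\end{document}
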